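\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\hA}{\widehat{\mathsf{A}}}
\newcommand{\EX}{\exists{\bigcirc}}
\newcommand{\EU}{\,\exists\mathrm{U}}
\newcommand{\AU}{\,\forall\mathrm{U}}
\newcommand{\EF}{\exists\Diamond}
\newcommand{\AF}{\forall\Diamond}
\newcommand{\Tg}{\Theta_{\mathrm{g}}}
\newcommand{\Teq}{\Theta_{\mathrm{eq}}}
\newcommand{\Tin}{\Theta_{\mathrm{in}}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\Div}{\mathrm{Div}}
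\newcommand{\Path}{\mathrm{Path}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{Real-Time Model-Checking with Parameters: the Exact Borderline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the parametric logic PTCTL can be model-checked over parametric timed automata, in terms of the number of parametric clocks and of the places where each parameter may occur. Parameters are integers, time is discrete or dense, and non-parametric clocks are unrestricted. The problem is decidable in exactly three cases: no parametric clock; one parametric clock and no parameter in an equality subscript; at most two parametric clocks and a single parameter. In these cases the satisfying valuations are effectively definable in Presburger arithmetic. In all other cases, two existentially quantified parameters suffice for undecidability. The second case answers a question of Bruy\`ere and Raskin, and we show that it is exactly as hard as Presburger arithmetic. The third case extends a known result from reachability to the whole logic, where it becomes \textsc{Tower}-complete.
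\end{abstract}

\maketitle

\section{Introduction}

In this paper, we consider real-time systems in which unknown integers, called parameters, occur both in the timed automaton and in the temporal formula. Our aim is to say exactly when such systems can be model-checked.

Alur et al introduce parametric timed automata in \cite{AHV}. They prove that discrete-time reachability is decidable when one clock is compared with parameters, and undecidable when three are. Bene\v{s} et al \cite{BBLS} extend the first result to dense time and obtain the second with a single parameter. For two parametric clocks and one parameter, Bundala and Ouaknine \cite{BO} prove that discrete-time reachability is decidable, and G\"oller and Hilaire \cite{GH} that it is \textsc{ExpSpace}-complete. Tan and Wang \cite{TW} have recently shown that a second parameter makes it undecidable. On the side of the logic, Bruy\`ere et al \cite{BDR} prove that PTCTL, the extension of TCTL with parameters, is decidable over automata without parameters.

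The closest work is that of Bruy\`ere and Raskin \cite{BR}, who allow parameters on both sides, in discrete time and with one parametric clock. They prove that PTCTL is undecidable, using unboundedly many parameters and quantifier alternations. Their main theorem is the decidability of a fragment F-PTCTL, which excludes all equality subscripts and also the operators $\AU_{\geq\alpha}$ and $\AU_{>\alpha}$. They ask for the precise borderline, and in particular whether excluding equality is enough. They also leave complexity and dense time open. More recently, Andr\'e et al \cite{AAL} study one particular property of durations, called full opacity, for one-clock automata. It is decidable with one parameter and undecidable with sufficiently many.

A small example shows what is at stake. An automaton waits exactly $\theta\geq1$ time units, emits an instantaneous signal $\sigma$, and then either starts again or remains silent forever. Consider the formulae
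\[
\text{(i) } \AF_{\geq\eta}\,\sigma,\qquad
\text{(ii) } \EF_{=3\theta+12}\,\sigma,\qquad
\text{(iii) } \EF_{=\eta}\,\sigma .
\]
None of them belongs to F-PTCTL. The first holds iff $\eta\leq\theta$, and the second iff $\theta$ divides $12$. Both conditions are expressible in Presburger arithmetic. The third holds iff $\eta$ is a positive multiple of $\theta$, which is not. We will see that these three behaviors are typical.

Our main result (Theorem~\ref{thm:main}) is a complete classification, valid in discrete and in dense time. Its new parts are the following.
\begin{itemize}
\item With one parametric clock and any number of parameters, the logic is decidable as soon as no parameter occurs in an equality subscript.
\item With two parametric clocks and one parameter, the whole logic is decidable, equality included.
\item No further case with at most two parametric clocks is decidable, apart from that of \cite{BDR}. In particular, one clock and two existentially quantified parameters are enough for undecidability when equality is allowed.
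\end{itemize}
We also give matching complexity bounds for the two new decidable cases (Theorem~\ref{thm:complexity}), and a consequence for rational parameters (Corollary~\ref{cor:rational}).

Section~\ref{sec:defs} defines the automata, the logic and the problems. Section~\ref{sec:decision} proves the undecidability, decidability and complexity results, in this order. It relies on two propositions about durations, which are proved in Section~\ref{sec:durations}. Section~\ref{sec:conclusion} lists what remains open.

\section{Parameters and Where They Occur}\label{sec:defs}

We follow the definitions of \cite{BR}, extended to several clocks and to dense time.

\begin{notation}
A \emph{valuation} $v$ assigns a natural number to each parameter $\theta,\eta,\dots$ A \emph{term} $\alpha,\beta,\dots$ is an expression $\sum_i c_i\theta_i+c$ with coefficients in $\N$, written in binary. A \emph{guard} is a conjunction of comparisons $x\sim\alpha$, where $x$ is a clock and ${\sim}\in\{<,\leq,=,\geq,>\}$.
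\end{notation}

\subsection{Parametric Timed Automata}

\begin{defi}
An \emph{automaton} $\A$ has a finite set of states, a finite set $X$ of clocks, and a finite set of edges $(q,\tau,g,R,q')$, where $\tau\in\{0,1\}$, $g$ is a guard and $R\subseteq X$. Each state $q$ carries a set of atomic propositions and a guard $\mathsf I(q)$, its invariant. A clock is \emph{parametric} if it is compared with a non-constant term.
\end{defi}

Fix $v$. A \emph{configuration} is a pair $(q,\bar x)$ of a state and a tuple of clock values. Let $\bar x'$ be $\bar x+\tau$ with the clocks of $R$ set to $0$. The edge above gives a transition of duration $\tau$ from $(q,\bar x)$ to $(q',\bar x')$ if $\bar x$ satisfies $\mathsf I(q)$, $\bar x+\tau$ satisfies $g$, and $\bar x'$ satisfies $\mathsf I(q')$.

In \emph{discrete time}, clock values are natural numbers and there is no other transition. In \emph{dense time}, they are non-negative reals and all edges have $\tau=0$. There are then also \emph{delays} from $(q,\bar x)$ to $(q,\bar x+\delta)$, of any duration $\delta>0$, during which $\mathsf I(q)$ must hold.

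A \emph{run} is an infinite sequence of transitions of infinite total duration. Its \emph{positions} are its configurations and those traversed during its delays, in the order in which they are visited. The \emph{time} of a position is the duration elapsed before it.

\subsection{Parametric Timed CTL Logic}

\begin{defi}
A PTCTL formula $f$ is a sequence of quantifiers $\exists\theta$, $\forall\theta$ followed by a formula of the grammar
\[
\varphi::=\sigma\mid\alpha\sim\beta\mid\neg\varphi\mid\varphi\vee\varphi\mid\EX\varphi\mid\varphi\EU_{\sim\alpha}\varphi\mid\varphi\AU_{\sim\alpha}\varphi .
\]
\end{defi}

The relation $(q,\bar x)\models_v f$ is defined as follows. A proposition $\sigma$ holds if it labels $q$, and a constraint $\alpha\sim\beta$ holds if $v(\alpha)\sim v(\beta)$. As in \cite{BR}, both also require that some run starts in $(q,\bar x)$. The formula $\EX\varphi$ holds if some run starts with an edge leading to a configuration that satisfies $\varphi$. The formula $\varphi\EU_{\sim\alpha}\psi$ (resp.\ $\varphi\AU_{\sim\alpha}\psi$) holds if some run (resp.\ every run) from $(q,\bar x)$ has a position of time $\sim v(\alpha)$ that satisfies $\psi$, all earlier positions satisfying $\varphi$. Quantifiers range over $\N$. We omit the subscript $\geq0$, and write $\EF_{\sim\alpha}\psi$ and $\AF_{\sim\alpha}\psi$ when $\varphi$ is a tautology.

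\subsection{Problems}

The \emph{model-checking} problem asks whether $(q,\bar x)\models f$, given $\A$, $q$, $\bar x\in\N^X$ and a formula $f$ that quantifies all the parameters. The \emph{parameter synthesis} problem asks for a description of the valuations of the free parameters under which $f$ holds. We classify instances as follows.

\begin{defi}
A \emph{type} is a tuple $(\nu,\Tg,\Teq,\Tin)$, where $\nu\in\N$ and the other components are sets of parameters, possibly infinite. An instance has this type if it has at most $\nu$ parametric clocks, and if the parameters occurring in its guards and invariants, in its equality subscripts, and in its other subscripts belong to $\Tg$, $\Teq$ and $\Tin$ respectively.
\end{defi}

A type does not restrict the constants, the non-parametric clocks, or the constraints $\alpha\sim\beta$. For instance, $\Teq=\emptyset$ still allows subscripts $=c$ with $c\in\N$. The decidable instances of \cite{BR} have $\nu=1$ and $\Teq=\emptyset$.

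\section{Decision Problems}\label{sec:decision}

\begin{thm}\label{thm:main}
Fix discrete or dense time. The model-checking problem for the type $(\nu,\Tg,\Teq,\Tin)$ is decidable if and only if one of the following holds:
\begin{enumerate}[\rm(a)]
\item $\nu=0$ or $\Tg=\emptyset$;
\item $\nu=1$ and $\Teq=\emptyset$;
\item $\nu\leq2$ and $\Tg\cup\Teq\cup\Tin$ has at most one element.
\end{enumerate}
In these cases one can compute, from $\A$, $q$ and $f$, a Presburger formula that defines the set of pairs $(\bar x,v)$ with $\bar x\in\N^X$ and $(q,\bar x)\models_v f$. In all other cases, the problem is already undecidable for formulae $\exists\theta\,\exists\eta\,\varphi$ with $\varphi$ quantifier-free.
\end{thm}

Case (a) is essentially the result of \cite{BDR}, and undecidability for $\nu\geq3$ is taken from \cite{BBLS}.

\subsection{Undecidability}\label{sec:undec}

We first explain how a formula can act as a guard. An automaton is \emph{plain} if it has no invariants, each state is labeled by its own name, and time can pass freely in each state. In discrete time, the last condition means that each state has a loop with $\tau=1$, no guard and no reset, and that all other edges have $\tau=0$. Every configuration of a plain automaton starts a run.

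A set $Z$ of tuples of clock values, depending on $v$, is \emph{definable} if there are a plain automaton, a state $h_Z$ and a quantifier-free formula $\varphi_Z$ such that $Z=\{\bar x\mid(h_Z,\bar x)\models_v\varphi_Z\}$ for every $v$.

\begin{lemma}\label{lem:def}
Guards are definable, and definable sets are closed under Boolean operations. Moreover, let $\B$ be a plain automaton whose edges of duration $0$ may be guarded by definable sets. Let $q$ be a state and $e$ be such an edge. Then the set of $\bar x$ such that $\B$, started in $(q,\bar x)$, can take $e$ at a time $\sim v(\alpha)$ is definable. These constructions add no clock, and no subscript other than $\leq0$ and $\sim\alpha$.
\end{lemma}

\begin{proof}
A guard $g$ is defined by an edge with guard $g$ into a new state $q'$ and the formula $\EF_{\leq0}\,q'$. Complementation is negation.

Let $p$ be a state without a resetting loop. Add an edge, with no guard and no reset, from $p$ to the state $h_Z$ of a fresh copy of the automaton defining $Z$. Then
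\[
\chi_{p,Z}=p\wedge\bigl(p\EU_{\leq0}(h_Z\wedge\varphi_Z)\bigr)
\]
holds exactly at the configurations $(p,\bar x)$ with $\bar x\in Z$. Two such tests at one state give unions and intersections.

In $\B$, replace each edge $e'$ of duration $0$, with guard $Z$ and reset set $R$, by two unguarded edges through a new state $p$, the second of which resets $R$. Put $\chi_{e'}=\chi_{p,Z}$. The required formula is
\[
\Bigl(\bigvee_{s\text{ state of }\B}s\ \vee\ \bigvee_{e'}\chi_{e'}\Bigr)\EU_{\sim\alpha}\ \chi_e .
\]
Indeed, it enforces each guard at the moment when the corresponding state $p$ is left, and time spent in $p$ can equally be spent in the source of the edge.
\end{proof}

\begin{proposition}\label{prop:undec}
Let $\theta,\eta$ be distinct parameters. Model-checking of formulae $\exists\theta\,\exists\eta\,\varphi$ is undecidable in each of the following settings, where the only other term allowed is $0$:
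\begin{enumerate}[\rm(i)]
\item one clock, the guard $x=\theta$, and the subscript $=\eta$;
\item one clock, the guard $x=\theta$, and the subscripts $=\theta$, $<\eta$, $\leq\eta$;
\item two clocks, and the guards $x=\theta$, $y=\eta$;
\item two clocks, the guards $x=\theta$, $y=\theta$, and the subscripts $<\eta$, $\leq\eta$.
\end{enumerate}
No equality subscript is used in {\rm(iii)} and {\rm(iv)}.
\end{proposition}

The proof stores a tuple of unknowns as remainders of one number, in G\"odel's manner. Tan and Wang \cite{TW} use the same encoding for their theorem on reachability, which gives setting (iii) without any nested formula when positive constants are allowed. We obtain multiplication from least common multiples, following J.~Robinson \cite{Rob}.

\begin{proof}
\emph{The source problem.} Solvability of polynomial equations in positive integers is undecidable \cite{Mat}. We have $\lcm(u,u+1)=u(u+1)$ and
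\[
2uu'+u(u+1)+u'(u'+1)=(u+u')(u+u'+1).
\]
Hence such an equation can be rewritten as a system of equations $u_i+u_j=u_l$ and $\lcm(u_i,u_j)=u_l$ in positive unknowns $u_1,\dots,u_k$, together with $u_1=1$. Replace $u_1=1$ by the equations $\lcm(u_1,u_i)=u_i$ for all $i$. This preserves solvability, because a solution can then be divided by $u_1$. Call the resulting system $\mathcal S$.

\emph{Two numbers.} All the sets below are sets of values of $x$. In (i) and (iii), put $d=\theta$ and $b=\eta$. In (ii) and (iv), put $d=\theta-\eta$ and $b=\theta$. Every pair of integers $0\leq d\leq b$ arises from some valuation.

The set $D$, equal to $\{d\}$ if $d\geq0$ and empty otherwise, is definable. In (ii) and (iv), it consists of the values from which an edge with guard $x=\theta$ can be taken at a time $\leq\eta$ but not at a time $<\eta$.

We can also apply Lemma~\ref{lem:def} with the time condition $=b$. This is immediate in (i) and (ii). In (iii) and (iv), we first apply it with no time condition, adding $y=b$ to the guard of $e$. This gives a set $Z$ of pairs $(x,y)$. We then define $\{x\mid(x,0)\in Z\}$ by an edge that resets $y$, followed by an edge guarded by $Z$ and taken at time $\leq0$.

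\emph{Remainders.} Put $w=b-d$. Let $s$ and $m$ be finite sums of numbers whose singletons are definable. Then
\[
Z(s,m)=\{x\mid 0\leq x<d,\ w+x\in s+m\N\}
\]
is definable. To see this, wait until $x\in D$ and reset $x$. Next spend $s$ time units, by waiting for each summand in turn and resetting $x$. In the same way spend $m$ time units any number of times. Finally take an edge with guard $x=0$ at time $b$. This is possible iff $x\leq d$ and $d-x+s+jm=b$ for some $j\in\N$. It remains to remove $D$.

The set $Z(0,d)$ has at most one element, which we call $a$. For $1\leq i\leq k$, the set $Z(0,d+ia)$ has at most one element, which we call $u_i$. Consider the following conditions.
\begin{enumerate}[(C1)]
\item $D$ is non-empty, the numbers $a,u_1,\dots,u_k$ exist, and $0<u_i<a$ for all $i$.
\item $0$ belongs to $Z(0,a)$ and to each $Z(0,u_i)$.
\item For each equation $u_i+u_j=u_l$ of $\mathcal S$, we have $u_i<u_l$ and $u_l\in Z(u_i+u_j,a)$.
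\item For each equation $\lcm(u_i,u_j)=u_l$ of $\mathcal S$, the number $u_l$ is the least positive element of $Z(0,u_i)\cap Z(0,u_j)$.
\end{enumerate}
The downward closure of a definable set is definable, by waiting until $x$ enters the set. So each condition is a Boolean combination of statements that a definable set is non-empty, that is, that its downward closure contains $0$. We obtain an automaton, a state $q$ and a formula $\varphi$ such that $(q,\bar0)\models_v\varphi$ iff (C1)--(C4) hold.

\emph{Correctness.} Assume (C1)--(C4). By (C2), $w\geq0$ is a multiple of $a$ and of each $u_i$. In (C3), the numbers $u_l-u_i$ and $u_j$ are thus congruent modulo $a$ and lie strictly between $0$ and $a$, so they are equal. Also $Z(0,u_i)=u_i\N\cap[0,d)$, so (C4) gives $\lcm(u_i,u_j)=u_l$. Hence $\mathcal S$ has a solution.

Conversely, let $u_1,\dots,u_k$ be a solution. Let $a$ be a multiple of $k!\,u_1\cdots u_k$ larger than every $u_i$, and put $d=a+1$. The numbers $a,d,d+a,\dots,d+ka$ are pairwise coprime. Indeed each $d+ia$ is coprime to $a$, and the difference of two of them divides $a^2$. By the Chinese remainder theorem there is $w\geq0$ with
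\[
w\equiv0 \pmod a,\qquad w\equiv-a\pmod d,\qquad w\equiv-u_i\pmod{d+ia}.
\]
With $b=w+d$, the four conditions hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, undecidability]
Suppose that (a), (b) and (c) all fail. Then $\nu\geq1$ and $\Tg\neq\emptyset$. If $\nu\geq3$, we use \cite[Theorem~1]{BBLS}: reachability is undecidable with three clocks and one integer parameter, in both time domains. It is expressed by $\exists\theta\,\EF\sigma$, once the target has an edge to a state labeled $\sigma$ where time can diverge.

Otherwise $\Tg\cup\Teq\cup\Tin$ has at least two elements. Suppose $\Teq\neq\emptyset$. Either there are distinct $\theta\in\Tg$ and $\eta\in\Teq$, which is setting (i), or $\Tg=\Teq=\{\theta\}$ and $\Tin$ contains another parameter, which is setting (ii). If $\Teq=\emptyset$, then $\nu=2$, and setting (iii) or (iv) applies.
\end{proof}

\subsection{Decidability}\label{sec:dec}

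We show that every subformula denotes a set of a restricted shape, described by differences and congruences.

\begin{notation}
From now on, auxiliary terms may have coefficients in $\Z$. We write $\|\alpha\|$ for the largest absolute value of a coefficient of $\alpha$, including the constant. Let $z_1,\dots,z_m$ be integer variables, and put $z_0=0$. For $K,P\geq1$, the \emph{$(K,P)$-atoms} are
\[
z_i-z_j\leq\alpha\quad(0\leq i,j\leq m,\ \|\alpha\|\leq K),\qquad
z_i\equiv r\pmod P,\qquad\theta\equiv r\pmod P .
\]
Their Boolean combinations, and the sets these define, are \emph{$(K,P)$-simple}, or just \emph{simple}. A set of configurations depending on $v$ is simple if, for each state, it is given by a simple formula in the clocks.
\end{notation}

A congruence on a sum is a Boolean combination of congruences on the summands. Hence a simple formula remains simple if we replace a variable by $z_j+\beta$, change the signs of all the variables, or replace every $z_i$ with $i\geq1$ by $t-r_i$ for new variables $t,r_i$. Quantifiers are eliminated as in Cooper's method \cite{Coo}.

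\begin{lemma}\label{lem:qe}
Let $\Phi(z,z_1,\dots,z_m)$ be $(K,P)$-simple. Fix $v$ and the $z_j$. Let $\Lambda$ be the set of values of the expressions $z_j+\beta$ with $0\leq j\leq m$ and $\|\beta\|\leq K$. If $z$ is at distance more than $P$ from $\Lambda$, then $\Phi$ has the same truth value at $z-P$, $z$ and $z+P$. Consequently, $\exists z\,\Phi$ is effectively $(2K+P,P)$-simple.
\end{lemma}

\begin{proof}
The three numbers satisfy the same atoms. So a solution closest to $\Lambda$ is within distance $P$ of it. Thus $\exists z\,\Phi$ is the disjunction of the formulae $\Phi(z_j+\beta,z_1,\dots,z_m)$ with $\|\beta\|\leq K+P$.
\end{proof}

\begin{defi}
A \emph{tick automaton} $\B$ is a discrete-time automaton without invariants, whose guards are simple formulae in the clocks, tested before $\tau$ is added. An edge with $\tau=1$ is a \emph{tick}. A \emph{path} is a finite or infinite sequence of transitions. It is \emph{divergent} if it has infinitely many ticks. We write $\Div(\B)$ for the set of configurations that start a divergent path, and $\Reach_{\sim\alpha}(\B,W)$ for the set of those that start a path of duration $\sim v(\alpha)$ ending in $W$.
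\end{defi}

The next two propositions are proved in Section~\ref{sec:durations}.

\begin{proposition}\label{prop:one}
Let $\B$ be a tick automaton with one clock and $n\geq2$ states. Suppose that its guards and $W$ are $(K,P)$-simple, that $\|\alpha\|\leq K$, and that $c\in\N$ is at most $K$. Then
\[
\Div(\B),\quad\Reach_{\leq\alpha}(\B,W),\quad\Reach_{\geq\alpha}(\B,W),\quad\Reach_{=c}(\B,W)
\]
are effectively $(K',P')$-simple, where $P$ divides $P'$, $P'\leq P\,n^{O(n)}$ and $K'\leq(c+1)(K+P)\,n^{O(n)}$. For the first three sets one may take $c=0$.
\end{proposition}

\begin{proposition}\label{prop:two}
Let $\B$ be a tick automaton with two clocks, and let $W$ be simple. Suppose that $\B$, $W$ and $\alpha$ together involve a single parameter. Then $\Div(\B)$ and $\Reach_{\sim\alpha}(\B,W)$, for ${\sim}\in\{\leq,=,\geq\}$, are simple and computable in elementary time.
\end{proposition}

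Both propositions also cover fewer clocks, since unused clocks can be added. With no clock at all, these sets are effectively simple for any number of parameters. Indeed, the enabled edges and $W$ then depend only on simple conditions on $v$, and the durations of the paths between two vertices of a finite graph form a computable ultimately periodic set.

\begin{proof}[Proof of Theorem~\ref{thm:main}, decidability]
It is enough to treat a quantifier-free formula, since the quantifiers can be put in front of the resulting Presburger formula. In case (c), we first distinguish cases according to the truth values of the constraints $\alpha\sim\beta$, and replace each of them by $0=0$ or $0<0$. Only one parameter then remains.

\smallskip\noindent\emph{First step: a tick automaton $\hA$.} Its clocks are the parametric clocks of $\A$. Let $C$ be the largest constant compared with a non-parametric clock. In discrete time, we store the non-parametric clocks in the state, truncated at $C+1$, and we move the invariants into the guards.

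In dense time we use a variant of the region construction \cite{AD}; a related variant appears in \cite{BBLS}. We equip a configuration with a current date $T$ and with dates $r_x=T-x$ for $x\in X$. We add one more date $r_*\leq T$, which transitions leave unchanged. Put $\hat x=\lfloor T\rfloor-\lfloor r_x\rfloor$. The \emph{abstraction} of this dated configuration consists of
\begin{itemize}
\item the state, and the total preorder of the fractional parts of $0$, $T$, $r_*$ and the $r_x$;
\item the numbers $\hat x$, truncated at $C+1$ for the non-parametric clocks.
\end{itemize}
The numbers $\hat x$ of the parametric clocks are the clock values of $\hA$, and the rest is its state. For an integer $k$, the sign of $x-k$ is that of $\hat x-k$ if $\hat x\neq k$, and is given by the preorder otherwise. So guards and invariants become simple formulae, and each edge of $\A$ gives edges of $\hA$.

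A state of $\hA$ is \emph{open} if the fractional part of $T$ differs from all the others. We add \emph{delay edges} from each non-open state to the open state that follows it when time passes, from each open state to itself, and from each open state to the next non-open state. The last kind is a tick exactly when $T$ reaches an integer. Delay edges check the invariant at both ends. In discrete time there are no open states and no delay edges.

A transition of $\hA$ can be performed from every dated configuration with the right abstraction. Conversely, after subdividing its delays, a run of $\A$ projects to a path of $\hA$. The intermediate positions of a subdivided delay have the same abstraction as an open end of that delay. Ticks count the increase of $\lfloor T\rfloor$, so runs correspond to divergent paths.

\smallskip\noindent\emph{Second step: the induction.} For each subformula $\varphi$, we construct a simple set $[\varphi]$ such that a dated configuration satisfies $\varphi$ iff its abstraction lies in $[\varphi]$. This proves the theorem, by taking $T=r_*=0$.

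For $\sigma$ and $\alpha\sim\beta$, we intersect the obvious set with $\Div(\hA)$. Boolean connectives are immediate. The set $[\EX\varphi]$ consists of the predecessors of $[\varphi]\cap\Div(\hA)$ along edges other than delay edges.

\smallskip\noindent\emph{Third step: the until operators.} Consider first a fixed subscript $\sim k$ with $k\in\N$. We start by setting $r_*:=T$, which changes only the state of $\hA$. Whether the elapsed time is $\sim k$ is then determined by the state and by the \emph{phase}, which is the sign of the number of ticks so far minus $k$.

Call an index $i$ of a divergent path $\gamma_0\gamma_1\cdots$ a \emph{witness} if
\begin{itemize}
\item $\gamma_j\in[\varphi]$ for all $j<i$;
\item $\gamma_i\in[\psi]$, and the elapsed time at $i$ is $\sim k$;
\item $\gamma_i\in[\varphi]$ if $\gamma_i$ is open and is entered by a delay edge.
\end{itemize}
A run satisfies the until condition iff its projection has a witness. The last clause accounts for the intermediate positions of the delay that enters $\gamma_i$. If the until condition is met at an intermediate position of a delay, then an open end of that delay is a witness.

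We build a tick automaton $\B$, independent of $k$, by adding three components to the states of $\hA$. The first records whether the last edge was a delay edge. The second is a guessed phase. It starts at $-$ or $0$, may change from $-$ to $0$ on a tick, must change from $0$ to $+$ on a tick, and is otherwise unchanged. The third is a flag, initially \emph{pending}. When a pending configuration is left, the flag becomes \emph{won} if that configuration satisfies the last two clauses above for the guessed phase. Failing this, it becomes \emph{lost} if the configuration is outside $[\varphi]$. The flags won and lost never change. All the guards of $\B$ are simple.

Let $\xi_k$ be either $\varphi\EU_{\sim k}\psi$ or $\neg(\varphi\AU_{\sim k}\psi)$. A divergent path of $\B$ is \emph{good} if it contains the flag won, in the first case, and if it does not, in the second. Let $W$ be the set of configurations of phase $0$ that start a good path. It is simple, being the part of phase $0$ of
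\[
\Reach_{\geq0}\bigl(\B,\ \Div(\B)\cap\text{won}\bigr)\qquad\text{or of}\qquad\Div(\B\text{ without its won states}).
\]
A path from an initial configuration that is in phase $0$ after exactly $k$ ticks has guessed all its phases correctly for $k$. Therefore
\begin{equation}\label{eq:key}
\xi_k\text{ holds}\iff\text{one of the two initial configurations is in }\Reach_{=k}(\B,W).
\end{equation}

Now let the subscript be $\sim\alpha$. If $\sim$ is equality, we use $\Reach_{=\alpha}(\B,W)$. Otherwise the set of $k$ such that $\xi_k$ holds is upward closed or downward closed, according to the operator alone. If it is upward closed, it contains $v(\alpha)$ iff it contains some $k\leq v(\alpha)$. By \eqref{eq:key}, we can then use $\Reach_{\leq\alpha}(\B,W)$. If it is downward closed, we use $\Reach_{\geq\alpha}(\B,W)$. This argument covers in particular the operators $\AU_{\geq\alpha}$ and $\AU_{>\alpha}$ left open in \cite{BR}.

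All the sets used are effectively simple: in case (a) because $\hA$ has no clock, in case (b) by Proposition~\ref{prop:one}, and in case (c) by Proposition~\ref{prop:two}.
\end{proof}

In dense time, it is also natural to let the parameters be rational.

\begin{cor}\label{cor:rational}
Let time be dense, let the parameters range over the non-negative rationals, and let all clocks start at $0$. For automata with a single clock and formulae without equality subscripts, model-checking is decidable, and the satisfying valuations form a computable Boolean combination of linear inequalities. If the subscript $=1$ or a second clock is allowed, then model-checking is undecidable with one parameter.
\end{cor}

\begin{proof}
Replace each constant $c$ by $c\eta$, where $\eta$ is a new parameter. Since time can be rescaled, a rational valuation $v$ satisfies a quantifier-free formula iff the integer valuation $(Nv,N)$ satisfies the new instance. Here $N$ is any positive integer that clears the denominators. By case (b), the latter condition is $(K,P)$-simple for some $K,P$.

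Take $N$ large and such that all entries of $(Nv,N)$ are multiples of $P$. The congruences become constant. An atom $\ell(Nv,N)+c\geq0$, with $\ell$ homogeneous, becomes $\ell(v,1)\geq0$ if $c\geq0$, and $\ell(v,1)>0$ otherwise. Quantifiers are then eliminated over the rationals.

The instances built in Proposition~\ref{prop:undec}(i) and (iii) have no constant other than $0$, and (C1), (C2) force $\eta>0$. By rescaling, we may fix $\eta=1$ and let $\theta$ be rational.
\end{proof}

\subsection{Complexity}

We write $\Sigma_k^{\mathrm{EXP}}$ for alternating exponential time with $k$ blocks of guesses, the first being existential. The class \textsc{Tower} consists of the problems solvable in time bounded by a tower of exponentials of elementary height. Hardness for it refers to elementary reductions \cite{Sch}.

\begin{thm}\label{thm:complexity}\
\begin{enumerate}[\rm(1)]
\item In case {\rm(b)}, in both time domains, model-checking is polynomial-time equivalent to deciding Presburger arithmetic.
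\item Consider case {\rm(b)} in discrete time with a single clock. Model-checking is \textsc{PSpace}-complete for one block of quantifiers. It is $\Sigma_k^{\mathrm{EXP}}$-complete for $k+1\geq2$ blocks, the first being existential. The lower bounds hold for {\rm F-PTCTL}. Parameter synthesis for quantifier-free formulae takes exponential time.
\item In case {\rm(c)} with $\nu=2$ and $\Tg\neq\emptyset$, in both time domains, model-checking is \textsc{Tower}-complete.
\end{enumerate}
\end{thm}

We use the following known results.
\begin{itemize}
\item Presburger arithmetic is complete for alternating time $2^{2^{\poly}}$ with linearly many alternations \cite{Ber}. Its fragment with $k+1\geq2$ blocks, the first being existential, is $\Sigma_k^{\mathrm{EXP}}$-complete \cite{Haa}.
\item There is a constant $\kappa$ with the following property. A true prenex Presburger sentence of length $\lambda$, with $i$ blocks of at most $j$ variables and starting with $\exists$, has a witness for its first block with at most $\lambda^{(\kappa j)^i}$ bits. This is a weak form of the bound in \cite{Wei}.
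\item If a system of linear inequalities in $j$ variables has an integer solution, it has one whose size is polynomial in $j$ and in the largest size of a single inequality \cite[Section~17.1]{Schr}. The existence of an integer solution is decidable in time $j^{O(j)}$ times a polynomial \cite{Kan}.
\end{itemize}

\begin{proof}[Proof of {\rm(1)} and {\rm(2)}]
\emph{Upper bounds.} Let $N$ be the size of the input and $n$ the number of states of $\hA$. Then $n\leq2^{\poly(N)}$. In (2) we have $n\leq N$, as we keep the single clock as a clock of $\hA$. The induction applies Proposition~\ref{prop:one} $O(N)$ times, to automata with at most $18n$ states. So the set $V$ of valuations satisfying the quantifier-free part is $(K,P)$-simple, with $\log(KP)\leq\poly(n,N)$.

Group the valuations into classes according to the $(K,P)$-atoms they satisfy. A class is described by linear inequalities, with one extra variable for the congruence on each parameter. So a non-empty class has a member with $\poly(n,N)$ bits. For such a member, membership in $V$ is a model-checking problem without parameters. The usual on-the-fly search of the region graph \cite{ACD} solves it in space $\poly(n,N)$. This gives \textsc{PSpace} for one block. By enumerating all these small valuations and listing their classes, we compute disjunctive normal forms for $V$ and for its complement in time $2^{\poly(n,N)}$.

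We now have an equivalent Presburger sentence of length $\lambda\leq2^{\poly(n,N)}$, in which the congruences can be expressed by one more block of $O(N)$ variables. Apply the witness bound to its $i$ blocks in turn, negating the sentence for the universal ones. It shows that numbers of $\lambda^{N^{O(i^2)}}$ bits suffice. This is at most $2^{2^{\poly(N)}}$ in all cases, and an alternating machine can guess these numbers. This gives (1).

In (2) with $k$ fixed, the bound is $2^{\poly(N)}$ bits. We guess the first $k$ blocks. We decide the last block deterministically in exponential time, by integer programming on each disjunct of the normal form of $V$ or of its complement.

\emph{Lower bounds.} Over an automaton with one state in which time diverges, the formulae built from constraints $\alpha\sim\beta$ are the prenex Presburger sentences. It only remains to prove \textsc{PSpace}-hardness. We adapt an idea of G\"oller and Lohrey \cite{GL} for one-counter processes.

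Let $Q_mb_m\cdots Q_1b_1\,\Phi$ be a quantified Boolean formula. Let $p_1,\dots,p_m$ be the first $m$ primes, and $N_i=p_1\cdots p_i$, with $N_0=1$. The automaton never resets its clock. It has a state $h$ with a loop of duration $1$. For each $i$, an edge of duration $0$ leads from $h$ into a cycle of $p_i$ edges of duration $1$. From the entry of this cycle, two edges of duration $0$, with guards $x=N_m$ and $x=N_m+1$, lead to states $f_i$ and $f'_i$ where time diverges. At $(h,x)$ with $1\leq x\leq N_m$, the formulae
\[
\delta_i=h\wedge\bigwedge_{j\leq i}\EF f_j,\qquad\epsilon_i=h\wedge\bigwedge_{j\leq i}\EF f'_j
\]
say that $x\equiv0$ and that $x\equiv1$ modulo $N_i$, respectively.

Call the intervals $(jN_i,(j+1)N_i]$ the $i$-blocks. Translate $b_i$ into $(h\wedge\neg\delta_{i-1})\EU\,\delta_i$. This says that the $(i-1)$-block of $x$ is the last one in its $i$-block. Translate $\exists b_i\,\Psi$ into $(h\wedge\neg\delta_i)\EU\,(\epsilon_{i-1}\wedge\Psi')$, where $\Psi'$ is the translation of $\Psi$, and treat $\forall$ by duality. From the first point of an $i$-block, this chooses the first point of any of its $(i-1)$-blocks. It can thus give either value to $b_i$, and it preserves $b_j$ for $j>i$. So the translation holds at $(h,1)$ iff the Boolean formula is true.
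\end{proof}

\begin{proof}[Proof of {\rm(3)}]
Each operator costs elementary time by Proposition~\ref{prop:two}, and so does the final Presburger sentence. This gives the upper bound.

For the lower bound we use clocks $x,y$ and a parameter $\theta$. A set $Z\subseteq\{0,\dots,\theta\}$ of integers is \emph{available} if the condition $x\in Z$ is definable in the sense of Section~\ref{sec:undec}. By symmetry, so is $y\in Z$. A number $c$ is available if $\{c\}$ is. Below, all sets are intersected with $\{0,\dots,\theta\}$, and for the moment we assume that $\theta$ is at least every number that we make available. The numbers $0$ and $1$ are available.

\emph{Programs.} Consider nondeterministic programs with one register $z\in[0,\theta]$. They can add or subtract an available number, and test membership in an available set. They accept by a final test. We represent $z$ by $(x,y)=(z,0)$ and implement the instructions as follows.
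\begin{itemize}
\item To test $z\in Z$, use the guard $y=0\wedge x\in Z$.
\item To add $c$, wait until $y=c\wedge x\leq\theta$ and reset $y$.
\item To subtract $c$, wait until $x=\theta$ and reset $x$, wait until $x=c$ and reset $x$, then wait until $y=\theta$ and reset $y$. This is possible iff $z\geq c$, and it gives $(z-c,0)$.
\end{itemize}
By Lemma~\ref{lem:def}, with an initial reset of $y$ at time $0$, the set of inputs accepted by a program is available. Hence, if $c\geq1$ and $Z$ are available, so are $c\N$, $(c+1)\N$, $Z+c\N$ and $Z+1+\N$. Using Boolean operations, so are the integer interval $[0,c)$ and the least positive element of $Z$.

\emph{Counters.} Let $c\geq1$ be available. Put $c_0=c$ and $c_{i+1}=c_i(c_i+1)$. The number $c_{i+1}$ is the least positive element of $c_i\N\cap(c_i+1)\N$, so it is available. For a given $m$, each multiple of $c$ can be written uniquely as
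\[
z=z_0c_0+\dots+z_{m-1}c_{m-1}+hc_m,\qquad0\leq z_i\leq c_i .
\]
We have $z_i=0$ iff $z\in[0,c_i)+c_{i+1}\N$, and $h=0$ iff $z\in[0,c_m)$. So a program can use $z_0,\dots,z_{m-1},h$ as counters with zero tests. An overflow of $z_i$ is blocked by testing $z_i\neq0$ after each increment.

\emph{One more exponential.} Take $m=2$ and an input $hc_2$ with $h\geq1$. A program decrements $h$ once and guesses $j\in[1,c]$ in $z_0$. It then counts $h$ down modulo $j$, using $z_1$ as a spare counter, and accepts if $j$ does not divide the original $h$. Because of the first decrement, the register never exceeds its initial value. The least positive multiple of $c_2$ that is not accepted is $c_2\lcm(1,\dots,c)$. This number is therefore available. It is at least $2^c$, by the classical bound $\lcm(1,\dots,c)\geq2^{c-1}$.

\emph{The reduction.} Fix a problem in \textsc{Tower}. From an input we compute, in elementary time, a number $k$ and a deterministic counter machine that decides this input, starting from zero counters and keeping them below a tower of $k$ twos. Starting from $c=1$, we apply the previous step $k$ times. We then simulate the machine with counters $z_i$.

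Let $\varphi$ say, at clock values $(0,0)$, that all the singletons used are non-empty and that the last program accepts $0$. If $\theta$ is large enough, $\varphi$ holds iff the machine accepts. Otherwise the first singleton whose intended element exceeds $\theta$ is empty, and $\varphi$ fails. So $\exists\theta\,\varphi$ holds iff the machine accepts. The construction takes elementary time.
\end{proof}

\section{Durations}\label{sec:durations}

We now prove Propositions~\ref{prop:one} and~\ref{prop:two}. As in \cite{BR}, we first study paths without resets, and then decompose an arbitrary path at its resets.

We normalize $\B$ in two ways. An edge that both ticks and resets is split into a tick and a resetting edge, with one new state for each target and reset set. We also add a state $f$ without outgoing edges, entered exactly from $W$ by edges of duration $0$ that reset all clocks. The target is now $(f,\bar0)$. With at most two clocks, the number of states grows by a constant factor. We still denote it by $n$.

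We often describe the clocks by dates. At date $t$, the clock $x_i$ has value $t-r_i$, where $r_i$ is the date of its last reset.

\subsection{Durations without Resets}

Let $\Path_{s,s'}(\bar r,t,t')$ say that $r_i\leq t\leq t'$ for all $i$, and that a path without resets leads from state $s$ at date $t$ to state $s'$ at date $t'$.

\begin{lemma}\label{lem:free}
If the guards are $(K,P)$-simple, then $\Path_{s,s'}$ is $(K_1,P_1)$-simple, where $P_1=n!\,P$ and $K_1=2K+2+2n^2P_1$. A formula for it is computable in elementary time.
\end{lemma}

\begin{proof}
Put $L=n!$. Every Boolean $n\times n$ matrix $M$ satisfies
\begin{equation}\label{eq:matrix}
M^{j+L}=M^j\qquad\text{for }j\geq2n^2L .
\end{equation}
Indeed, a walk of length at least $n$ contains a cycle whose length divides $L$. So the sequence $M^n,M^{n+L},M^{n+2L},\dots$ is non-decreasing. It is constant as soon as two consecutive terms agree, which happens within $n^2$ steps.

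Let $Z_u$ be the Boolean matrix of reachability at date $u$ along edges that neither tick nor reset. Let $N_u$ be the product of $Z_u$ with the matrix of the ticks enabled at date $u$. Then $\Path_{s,s'}(\bar r,t,t')$ is an entry of $N_t\cdots N_{t'-1}Z_{t'}$.

Call \emph{breakpoints} the values of $t$, $t'$ and $r_i+\beta$ with $\|\beta\|\leq K+1$. As a function of $u$, an inequality in a guard is either constant, or of the form $u\geq\lambda$ or $u<\lambda$ for a breakpoint $\lambda$. So, on an interval $[\lambda,\lambda')$ between consecutive breakpoints, $N_u$ depends only on $u$ modulo $P$. The product over this interval is $M^jM'$ with $j=\lfloor(\lambda'-\lambda)/P\rfloor$. Here $M$ is the product over one period, and $M'$ the product over the remaining part of a period.

Take two tuples $(\bar r,t,t',v)$ that satisfy the same $(K_1,P_1)$-atoms. Their breakpoints are in the same order and have the same residues modulo $P_1$. Corresponding gaps are equal, or both exceed $2n^2LP$. So on corresponding intervals the matrices $M,M'$ are the same, and the exponents are equal, or are both at least $2n^2L$ and congruent modulo $L$. The matrices $Z_{t'}$ also agree. By \eqref{eq:matrix}, the two products are equal.

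Thus $\Path_{s,s'}$ is a union of the finitely many classes defined by these atoms. We compute it by finding and testing one member of each non-empty class.
\end{proof}

A \emph{segment} is a path without resets followed by one resetting edge. Let $e$ be a resetting edge with source $s''$ and guard $g$. The segments from $s$ that end with $e$ are described by the simple formula
\[
\Seg_{s,e}(\bar r,t,t')=\Path_{s,s''}(\bar r,t,t')\wedge g(t'-\bar r).
\]

Let $\Pre(V)$ be the set of configurations from which a segment leads into $V$. Let $\Free$ be the set of configurations that start a divergent path without resets.

\begin{lemma}\label{lem:pre}
The set $\Free$ is effectively simple, and so is $\Pre(V)$ if $V$ is simple.
\end{lemma}

\begin{proof}
Take $t=0$, so that $\bar r=-\bar x$. By K\"onig's lemma, applied to the states reached just after each tick, $\Free$ is given at $s$ by $\forall t'\geq0\ \bigvee_{s'}\Path_{s,s'}(\bar r,0,t')$. The set $\Pre(V)$ is given by the disjunction, over the resetting edges $e$, of
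\[
\exists t'\,\bigl(\Seg_{s,e}(\bar r,0,t')\wedge V_e(t'-\bar r')\bigr).
\]
Here $V_e$ is the formula of $V$ at the target of $e$, and $r'_i$ is $t'$ if $e$ resets $x_i$ and $r_i$ otherwise. We apply Lemma~\ref{lem:qe} and change signs.
\end{proof}

\subsection{Durations with One Clock}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Let $\Gamma_{s,s'}(x,y)$ say that a segment leads from $(s,x)$ to $(s',0)$, the clock having value $y$ just before the reset. This is a disjunction of formulae $\Seg_{s,e}(0,x,y)$, so it is $(K_1,P_1)$-simple.

Let $G_v$ be the graph on the states with an arc from $s$ to $s'$ when $\exists y\,\Gamma_{s,s'}(0,y)$. The arc is \emph{marked} if $y$ can be positive. By Lemma~\ref{lem:qe}, the presence and the marking of each arc are simple conditions on $v$. So is any property of $G_v$.

A divergent path has finitely or infinitely many resets. Hence $\Div(\B)=\Free\cup\Pre(V)$, where $V$ consists of the $(s,0)$ such that $s$ reaches, in $G_v$, either a state $s'$ with $(s',0)\in\Free$ or a cycle with a marked arc. This set is simple.

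A path from $(s_0,x)$ to the target is a sequence of segments, described by
\begin{equation}\label{eq:chain}
\Gamma_{s_0,s_1}(x,y_1)\wedge\Gamma_{s_1,s_2}(0,y_2)\wedge\dots\wedge\Gamma_{s_{m-1},s_m}(0,y_m),\qquad s_m=f.
\end{equation}
Its duration is $y_1-x+y_2+\dots+y_m$. A \emph{loop} is the part of the path between two equal states among $s_1,\dots,s_m$.

We first bound $m$.
\begin{itemize}
\item For $\leq\alpha$, we remove all loops and get $m\leq n$.
\item For $=c$, we remove the loops of duration $0$ and get $m\leq n(c+1)$.
\item For $\geq\alpha$, let $V'$ consist of the $(s,0)$ such that $s$ reaches, in $G_v$, a cycle with a marked arc from which $f$ is reachable. From the simple set $\Pre(V')$ there are paths to the target of arbitrarily large duration, so we include it in the result. From any other configuration, all loops have duration $0$, and we get $m\leq n$.
\end{itemize}

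We next restrict the $y_i$. Let $\Lambda_i$ be the set of values of the terms $\beta$ with $\|\beta\|\leq K_1$, together with the values $x+\beta$ if $i=1$. By Lemma~\ref{lem:qe}, as long as $y_i$ is at distance more than $P_1$ from $\Lambda_i$, we can move it by $\pm P_1$ and preserve \eqref{eq:chain}.
\begin{itemize}
\item For $\leq\alpha$, we move it down.
\item For $=c$, the segment lasts at most $c\leq K_1$, so $y_i\in\Lambda_i$ already.
\item For $\geq\alpha$, we move it up if $\Lambda_i$ has a larger element. Otherwise we move it down. It then stays above $\max\Lambda_i$, so this segment alone still lasts at least $v(\alpha)$.
\end{itemize}
In each case we may assume that $y_i$ is the value of a term $\beta_i$, or of $x+\beta_1$ if $i=1$, with $\|\beta_i\|\leq K_1+P_1$.

There are finitely many choices of $m$, of the states and of these terms. For each choice, \eqref{eq:chain} and the condition on the duration are simple formulae in $x$. All the formulae built in this proof have modulus $P_1$ and terms of norm $O(n(c+1)(K_1+P_1))$, which gives the stated bounds.
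\end{proof}

\subsection{Durations with Two Clocks and One Parameter}

Let $\theta$ denote the parameter and also its value. It suffices to find formulae that are correct for all $\theta$ above a computable threshold. Indeed, each smaller value can be substituted for $\theta$. This gives an instance in which $\theta$ does not occur, and for that instance we may give $\theta$ any large value.

As in \cite{BO}, we view the difference of the two clocks as a counter. We then fold the range of this counter onto a word of length $\theta$. Words encoding parameter values are used in a similar spirit by Bollig et al \cite{BQS}.

\begin{lemma}\label{lem:fold}
Let $J\geq1$ and let $S$ be a finite set. Consider graphs, depending on $\theta$, whose vertices are the pairs $(s,w)$ with $s\in S$ and $w$ an integer in $[-J\theta,J\theta)$. Suppose that the arcs, a subset of marked arcs and a set of target vertices are given by simple formulae. For large $\theta$, the set of vertices that reach a target and the set of vertices that reach a cycle with a marked arc are simple, and computable in elementary time.
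\end{lemma}

\begin{proof}
Write $w=j\theta+p$ with $-J\leq j<J$ and $0\leq p<\theta$. A set of vertices is then a tuple of subsets of $\{0,\dots,\theta-1\}$, indexed by the pairs $(s,j)$.

Once the quotients $j$ are fixed, each inequality atom has the form $p-p'\leq k\theta+c$, where $p$ or $p'$ may be $0$. Assume $\theta>|c|$. The atom is true if $k\geq2$ and false if $k\leq-2$. For $k=0$, $1$ and $-1$, it reads respectively
\[
p-p'\leq c,\qquad(\theta-1-p)+p'\geq-c-1,\qquad p+(\theta-1-p')\leq c-1 .
\]
These conditions only involve bounded distances between $p$, $p'$ and the two ends of the interval. So they are definable in the order $(\{0,\dots,\theta-1\},<)$, by formulae independent of $\theta$. Congruences on $p$ and $\theta$ are definable in monadic second-order logic over this order, and so is reachability in a definable graph.

For each $(s,j)$, both sets are therefore defined by monadic second-order formulae with free variable $p$. By B\"uchi's theorem \cite{Buc}, the words $0^p\,1\,0^{\theta-1-p}$ that satisfy such a formula form a computable regular language. Splitting according to the state of a finite automaton at the letter $1$, we obtain a finite disjunction of conditions
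\[
p\in U\ \wedge\ \theta-1-p\in U'
\]
with $U,U'$ ultimately periodic. Since $p=w-j\theta$, these conditions are simple. The formulae have a bounded number of quantifier alternations, so the translation is elementary.
\end{proof}

\begin{lemma}\label{lem:untimed}
Under the hypotheses of Proposition~\ref{prop:two}, the sets $\Div(\B)$ and $\Reach_{\geq0}(\B,W)$ are simple, and computable in elementary time.
\end{lemma}

\begin{proof}
Let the guards be $(K,P)$-simple. Just after a reset, one clock is $0$. Both clocks are then determined by $w=x_1-x_2=r_2-r_1$, and we write the configuration as $(s,w)$.

The existence of a segment from $(s,w)$ to $(s',w')$ is a simple condition on $w,w'$. To see this, substitute the following values in $\Seg_{s,e}(r_1,r_2,t,t')$.
\begin{itemize}
\item If $e$ resets only $x_2$, take $r_1=0$, $r_2=w$, $t=\max(0,w)$ and $t'=w'$.
\item If $e$ resets only $x_1$, take $r_2=0$, $r_1=-w$, $t=\max(0,-w)$ and $t'=-w'$, and change signs.
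\item If $e$ resets both clocks, proceed as in the first case, but quantify $t'$ and require $w'=0$.
\end{itemize}
The maxima are removed by distinguishing the sign of $w$. Adding $t'>t$ describes the segments of positive duration.

Put $M=K\theta+K$. Write $w\approx w'$ if $w=w'$, or if $w\equiv w'\pmod P$ and both numbers are larger than $M$ or both are smaller than $-M$. The same sequences of edges can be taken from $(s,w)$ and from $(s,w')$ when $w\approx w'$. Suppose indeed that both numbers exceed $M$. Until $x_1$ is reset, $x_2$ has the same value on both sides, the values of $x_1$ are congruent modulo $P$, and $x_1\geq x_1-x_2>M$. So the same atoms hold. After $x_1$ is reset, the two configurations coincide. The other case is symmetric.

The relation $\approx$ is simple. For $\theta\geq1$, each of its classes meets $[-J\theta,J\theta)$, where $J=2K+P+1$. On this range, draw an arc from $(s,w)$ to $(s',w'')$ if a segment leads from $(s,w)$ to some $(s',w')$ with $w'\approx w''$. Mark the arc if the segment can have positive duration. The paths of this graph correspond to the sequences of segments of $\B$.

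By Lemma~\ref{lem:fold}, the vertices that reach $(f,0)$ form a simple set $V$. So do the vertices that reach $\Free$ or a cycle with a marked arc; call this set $V'$. Close both sets under $\approx$, using Lemma~\ref{lem:qe}, and view them as simple sets of configurations in which one clock is $0$. On the original states, we then have $\Reach_{\geq0}(\B,W)=\Pre(V)$ and $\Div(\B)=\Free\cup\Pre(V')$.
\end{proof}

It remains to treat exact durations. The point is that, within a time linear in $\theta$, the comparisons that involve $\theta$ change their truth values only a bounded number of times.

\begin{lemma}\label{lem:exact}
Under the hypotheses of Proposition~\ref{prop:two}, the set $\Reach_{=\alpha}(\B,W)$ is simple, and computable in elementary time.
\end{lemma}

\begin{proof}
Let the guards be $(K,P)$-simple and $\|\alpha\|\leq K$. Fix the residue of $\theta$ modulo $P$. Assume $\theta\geq2K+2$, and put $H=\theta-K-1$, so that $H\geq\theta/2$.

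Let $x_0=0$. Call \emph{parametric} the atoms $x_i-x_j\leq\beta$ with $\beta$ non-constant and $\|\beta\|\leq K$. For these, $|v(\beta)|>H$. The \emph{profile} of a configuration is the set of parametric atoms that it satisfies.

Let $Y$ be a set of clocks. A finite sequence of ticks and resets, with given initial clock values, is \emph{$Y$-short} if it resets only clocks of $Y$, and if the initial value of each clock of $Y$ plus the total duration is at most $H$.

\smallskip\noindent\emph{Along a $Y$-short sequence, each parametric atom changes its truth value at most once.} If $x_i$ and $x_j$ both belong to $Y\cup\{x_0\}$, then $|x_i-x_j|\leq H$ throughout, and the atom is constant. If neither does, their difference is constant. If $x_i$ is outside $Y\cup\{x_0\}$ and $x_j$ is inside, then $x_i$ is never reset, so $x_i-x_j$ is non-decreasing. The last case is symmetric.

\smallskip
Call a path \emph{steady} if it is $Y$-short for some $Y$ and has the same profile at both ends.

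\smallskip\noindent\emph{The existence of a steady path from $(s,\bar r,t)$ to $(s',\bar r',t')$ is a simple condition.} Fix $Y$ and a profile $\pi$. Let $\B'$ be obtained from $\B$ by replacing the parametric atoms with their values in $\pi$, and by deleting the edges that reset a clock outside $Y$. We require that both ends have profile $\pi$, and that $t'-r_i\leq H$ for $x_i\in Y$. These conditions are simple. Under them, by the previous paragraph, the profile is $\pi$ along any connecting path of $\B'$. So the connecting paths of $\B'$ are exactly the $Y$-short connecting paths of $\B$.

The automaton $\B'$ has no parameter. The \emph{region} of a configuration consists of its state, the residues of the clocks modulo $P$, and the truth values of the atoms $x_i-x_j\leq k$ with $|k|\leq K$. It determines the enabled edges and the region after each of them. So the paths of $\B'$ are those of a finite graph of regions.

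Cut a path at the last reset of each clock that it resets. For such a clock the date of the cut is $r'_i$, while $r'_i=r_i$ for the other clocks. This gives at most three pieces. Each is a path between two given regions that does not reset the clocks whose last reset is past. The durations of such paths form a computable ultimately periodic set. We thus obtain a finite disjunction of conditions that fix the initial region and place differences of $t,r'_1,r'_2,t'$ in ultimately periodic sets. These conditions are simple.

\smallskip\noindent\emph{A path of duration $v(\alpha)$ is a concatenation of boundedly many steady paths and single transitions.} We have $v(\alpha)\leq2K\theta\leq4KH$. So the path can be cut into at most $4K$ pieces, each of duration at most $H$. In each piece, isolate the transition that first resets each clock. At most three subpaths remain. Each is $Y$-short, where $Y$ is the set of clocks already reset in the piece. In each subpath, isolate the transitions that change the profile. There is at most one for each parametric atom. What remains is steady, and the number of parts is polynomial in $K$.

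\smallskip
A single transition is also a simple relation between dated configurations. Hence $\Reach_{=\alpha}(\B,W)$ is defined by composing a bounded number of simple relations, from date $0$ to date $\alpha$, and requiring the target at the end. We eliminate the intermediate dates by Lemma~\ref{lem:qe}, and return to $\bar x=-\bar r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Lemmas~\ref{lem:untimed} and~\ref{lem:exact} treat $\Div$ and $\Reach_{=\alpha}$. The subscripts we use have non-negative values, and durations grow by unit steps. Hence
\[
\Reach_{\geq\alpha}(\B,W)=\Reach_{=\alpha}\bigl(\B,\Reach_{\geq0}(\B,W)\bigr).
\]
For $\Reach_{\leq\alpha}$, add a tick loop on $f$ and apply Lemma~\ref{lem:exact} with all the configurations of $f$ as target.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have classified the model-checking problem for PTCTL with integer parameters, according to the number of parametric clocks and the places where the parameters occur. The borderline is the same in discrete and in dense time. On its decidable side, parameter synthesis is solvable in Presburger arithmetic. On the other side, two existential parameters already give undecidability. This answers the questions of \cite{BR} on the borderline and on dense time, and it gives the exact complexity of their fragment.

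Some finer questions remain. We have not determined the exact complexity for one parametric clock and one parameter when equality is allowed, since our \textsc{Tower} lower bound uses two clocks. The bounds for a fixed number of quantifier blocks are proved only for a single clock in discrete time. Finally, we have not considered parameters with irrational values.

\end{document}
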